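# Recovering the Effects of Predictor Variables from Black Box Models That Are Accurate Only on the Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fitted black box model can be trusted only where there are data, and there only in mean square. Call an effect plot reliable if this much accuracy makes the plot accurate. We determine when reliable plots exist and how accurate they can be. Accumulated local effects (ALE) plots are not reliable in this sense: a model that vanishes on a convex support can have any prescribed smooth ALE curve. In general, no method that is linear in the model is reliable. We show that accumulating *medians* of local effects is. For every log-concave predictor distribution, in any dimension, it recovers an additive main effect or interaction of any order with error of order $\kappa\varepsilon$. Here $\varepsilon$ is the prediction error and $\kappa^2$ is an explicit variance inflation factor. No method improves on this by more than a constant, even if it knows the distribution. The estimator costs as many model evaluations as an ALE plot and estimates no density. Beyond log-concavity it works whenever a strict majority of local moves stay on the data, and one half is the exact threshold. Without additivity, truncated local effects consistently estimate the order-$q$ ALE function of the true regression function under arbitrary dependence. For densities of bounded variation they attain the optimal rate $\varepsilon^{2/(2q+1)}$.

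## 1. Introduction

Effect plots are a standard tool for reading a black box supervised learning model, and their users often take them as evidence about the response itself. That practice is sound only if every model that predicts well also yields a correct plot. With correlated predictors this is far from clear. The data occupy a thin part of the predictor space, the fitted model is arbitrary elsewhere, and a plot that isolates one predictor must move it while the others stay fixed.

For concreteness, let $X$ be a scalar predictor of interest, let $Z$ collect the others, and let $P$ be their joint distribution. Write $m(x,z)=\mathbb E[Y\mid X=x,Z=z]$ for the regression function and $f$ for the fitted model. A learning algorithm typically delivers a bound

$$\|f-m\|_{L^2(P)}\le\epsilon \tag{1}$$

and nothing more. The model need not be smooth, and it is unconstrained off the support of $P$. Suppose for now that $m(x,z)=g(x)+h(z)$. We wish to recover $g$, up to a constant, from evaluations of $f$ and a sample of predictors.

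The partial dependence (PD) plot $\mathbb E[f(x,Z)]$ of Friedman (2001) evaluates $f$ far from the support. The functional ANOVA decomposition of Stone (1994) and Hooker (2007) avoids this, but it requires $P$, which is hard to estimate in high dimensions. Apley and Zhu (2016) proposed ALE plots to obtain the advantages of both. On a grid $a_0<a_1<\cdots$, an ALE plot estimates

$$\sum_{k:\,a_k\le x}\mathbb E\big[f(a_k,Z)-f(a_{k-1},Z)\,\big|\,X\in(a_{k-1},a_k]\big]. \tag{2}$$

They showed that it returns $g$ when $f=m$ everywhere, and their examples show it to be much more accurate than the PD plot for fitted models. Zhu and Apley (2025) spell out what is wanted of such methods. Their list includes additive recovery, no extrapolation, low cost, no surrogate model and no model of $P$.

One might expect (1) to control the error of (2), but it does not. If the support is a band of width $w$ and the bins have width $\delta$, a fraction of order $\delta/w$ of the evaluations fall outside the band. About $1/\delta$ bins are accumulated, so the contribution of these evaluations survives any refinement of the grid.

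Our objective is to find out what can be guaranteed from (1) alone. There are four results.

1. Replace the mean in (2) by a median and randomize the origin of the grid. The error is then proportional to $\epsilon$ whenever a strict majority of local moves stay on the data (Theorem 1). This holds for interactions of every order, on any convex plotting region, with no smoothness assumptions.
2. For every log-concave $P$, this estimator is optimal up to a constant that depends on neither the dimension nor the strength of dependence (Theorem 2). The comparison is with methods that know $P$ exactly. For a main effect, the optimal error is of order
$$\epsilon\,\big\{\operatorname{Var}(X)\,/\,\mathbb E\operatorname{Var}(X\mid Z)\big\}^{1/2}.$$
3. If $m$ is not additive, its own ALE function can still be recovered by truncating the local effects. We find the optimal rate, which is $\epsilon^{2/3}$ for a main effect (Theorem 3).
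4. No method that is linear in $f$ has these guarantees, and no method of any kind has the first one if exactly half of the local moves are safe (Theorem 4).

Earlier guarantees for ALE plots assume much more than (1). Baniecki et al. (2024) bound the change in an ALE curve by the supremum norm of the change in the model's derivative. Chang and Chang (2025) prove consistency of a variant when the supremum norm of the model error is small relative to the step size. Zhang et al. (2024) estimate the same integrated derivative without positivity, using local polynomials in a fixed dimension. Heiß et al. (2026) analyze the sources of error in PD and ALE estimates. On the negative side, Anders et al. (2020) and Xin et al. (2024) manipulate gradient explanations and PD plots by altering a model off the data. Gkolemis et al. (2022) observe that wide ALE bins cause extrapolation, and they use derivatives instead. We know of no earlier effect estimator that needs no model of $P$, allows the support to be thin, and has error controlled by (1) alone.

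The devices in our estimators are classical. Medians were used to fit additive tables by Tukey (1977), majorities to correct unreliable programs by Blum et al. (1993), and truncation to limit gross errors by Huber (1964). The unlearnable designs in Theorem 4 are in the spirit of Robins and Ritov (1997).

Section 2 defines the errors and the overlap condition. Section 3 presents the estimators and their guarantees. Section 4 gives examples in which existing plots fail, followed by the impossibility theorem. Section 5 discusses cost, functional ANOVA and limitations, and Section 6 concludes. The proofs are in the appendices.

## 2. Definition of Effect Recovery and Majority Overlap

From now on $X=(X_1,\ldots,X_q)$ denotes the $q\ge1$ predictors to be plotted, $J=\{1,\ldots,q\}$, and $Z$ denotes the remaining predictors. Except in Theorem 2, $Z$ may take values in any measurable space. Let $\nu$ be the distribution of $Z$. We assume that $X$ has a conditional density $p(x\mid z)$, and we write $p_J(x)=\int p(x\mid z)\,\nu(dz)$.

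All functions are real-valued and measurable. We observe an i.i.d. sample $(X^{(i)},Z^{(i)})$, $i=1,\ldots,n$, from $P$. The model $f$ is fixed, or is fitted to independent data on which we condition.

An interaction of order $q$ is meaningful only up to terms that omit one of its variables. Let $\mathcal L$ be the set of sums $\sum_{j\in J}u_j(x)$ in which $u_j$ does not depend on $x_j$. Let $\mathcal H$ be the set of sums $\sum_{j\in J}h_j(x,z)$ in which $h_j$ does not depend on $x_j$. For $q=1$, these are the constants and the functions of $z$.

**Definition 1 (Model error and plot error).** For functions $g(x)$ and $\psi(x)$ and a region $R\subset\mathbb R^q$, let

$$\varepsilon(f,g)=\inf_{h\in\mathcal H}\|f-g-h\|_{L^2(P)},\qquad \|\psi\|_R=\inf_{u\in\mathcal L}\Big\{\int_R(\psi-u)^2\,p_J\,dx\Big\}^{1/2}.$$

The error of a plot $\hat g$ is $\|\hat g-g\|_R$.

**Remark 1.** Suppose that $m$ is a sum of terms, that $g$ is its term in $X$, and that no other term involves all of $X_1,\ldots,X_q$. Then (1) implies $\varepsilon(f,g)\le\epsilon$. This covers the setting of the additive recovery property of Apley and Zhu (2016). A bound on $\|\hat g-g\|_R$ by a multiple of $\varepsilon(f,g)$ therefore gives additive recovery, immunity to extrapolation and stability under fitting error all at once.

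Fix bin widths $\delta=(\delta_1,\ldots,\delta_q)$. A $\delta$-box is a closed axis-parallel box $B$ with these side lengths, and $|B|$ is its volume.

**Definition 2 (Majority overlap).** $P$ has majority overlap on $R$ at widths $\delta$, with parameters $\gamma\in[0,1/2]$ and $\theta>0$, if the following holds. Every $\delta$-box $B$ that meets $R$ has positive probability, and there is a set $G_B$ such that

$$P(Z\in G_B\mid X\in B)\ge\tfrac12+\gamma,\qquad p(x\mid z)\ge\theta\,\frac{P(X\in B\mid Z=z)}{|B|}\quad\text{for all }x\in B,\ z\in G_B. \tag{3}$$

In words, most observations in a bin can be moved anywhere in that bin without leaving the data. We do not need to know which observations these are.

**Definition 3 (Variance inflation factor).** Let $\Sigma$ be the covariance matrix of $X$. For $j\in J$, let

$$s_j^2=1/(\Sigma^{-1})_{jj},\qquad w_j^2=\mathbb E\operatorname{Var}(X_j\mid X_{J\setminus j},Z),\qquad \kappa=\prod_{j\in J}\frac{s_j}{w_j}.$$

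Thus $s_j$ is the error of the best linear prediction of $X_j$ from the other plotted predictors. Likewise, $w_j\le s_j$ is the error of the best prediction of $X_j$ from all the other predictors. For $q=1$ and Gaussian $P$, $\kappa^2$ is the familiar variance inflation factor of linear regression.

For $0<\alpha\le1/4$, let $R_\alpha$ be the set of $x\in\mathbb R^q$ such that every closed half-space containing $x$ has probability at least $\alpha$ under $p_J$. This is a convex plotting region that follows the shape of the data. For $q=1$ it is the interval between the $\alpha$ and $1-\alpha$ quantiles.

## 3. Estimation of Main and Interaction Effects

Draw $U$ uniformly from $[0,1)^q$, independently of the sample, and use the grid $\delta_j(U_j+\mathbb Z)$ on the $j$th axis. The grid divides $\mathbb R^q$ into cells, each a product of intervals of the form $(a,a+\delta_j]$.

Let $\pi_jx$ be the point obtained from $x$ by lowering $x_j$ to the nearest grid value *strictly* below it. For $T\subseteq J$, let $\pi_T$ be the composition of $\pi_j$ over $j\in T$. Define

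$$\Delta_j\psi(x)=\psi(x)-\psi(\pi_jx),\qquad \Delta\psi(x)=\Delta_1\cdots\Delta_q\psi(x)=\sum_{T\subseteq J}(-1)^{|T|}\psi(\pi_Tx).$$

The median local effect at $x$ is

$$\hat D(x)=\operatorname{median}\big\{\Delta f(x,Z^{(i)}):\ X^{(i)}\text{ lies in the same cell as }x\big\}, \tag{4}$$

with $\hat D(x)=0$ if that cell is empty. The estimator is the finite sum

$$\hat g(x)=\sum_{k_1,\ldots,k_q\ge0}\hat D\big(\pi_1^{k_1}\cdots\pi_q^{k_q}x\big). \tag{5}$$

At grid points, (5) is the uncentered ALE estimator with medians in place of means. Between grid points it uses a partial last step, so no smoothness of $g$ is needed. The estimator does not depend on the region $R$ over which we assess it.

**Theorem 1 (Recovery under majority overlap).** *Let $R$ be bounded and convex, and let $P$ have majority overlap on $R$ at widths $\delta$ with $\gamma>0$. Let $p_0$ be the infimum of $P(X\in B)$ over the $\delta$-boxes that meet $R$, and suppose that $\lambda=p_0/(|B|\sup_Rp_J)>0$. Let $\ell_j$ be the supremum of the lengths of the chords of $R+\prod_l[-\delta_l,\delta_l]$ parallel to the $j$th axis. Then, for all $f$, $g$ and $t>0$,*

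$$\Pr\big\{\|\hat g-g\|_R>tK\,\varepsilon(f,g)\big\}\le\frac1{t^2}+\frac1{p_0}\exp\Big(-\frac{np_0\gamma^2}{3}\Big),\qquad K=4^q\Big(\frac{2}{\gamma\theta\lambda}\Big)^{1/2}\prod_{j\in J}\frac{\ell_j}{\delta_j}.$$

In particular, suppose that $f=g+h$ on the data for some $h\in\mathcal H$. Letting $t\to\infty$ shows that recovery is *exact*, except with exponentially small probability, whatever $f$ does elsewhere.

The next theorem is our main result. It concerns log-concave densities, which include Gaussian densities, uniform densities on convex bodies, and the designs in the toy examples of Apley and Zhu (2016).

**Theorem 2 (Optimal recovery for every log-concave distribution).** *For each $q$ and $\alpha\in(0,1/4]$ there are positive constants $\eta,c,C$, depending only on $q$ and $\alpha$, with the following properties. Let $P$ have a log-concave density on $\mathbb R^d$, where $d>q$ is arbitrary, and let $R=R_\alpha$.*

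*(a) Suppose that $\delta_j\le\eta w_j$ for each $j$, and let $N=(\det\Sigma)^{1/2}/\prod_j\delta_j$. Then, for all $f$, $g$ and $t>0$,*

$$\Pr\Big\{\|\hat g-g\|_R>tC\Big(\prod_{j\in J}\frac{s_j}{\delta_j}\Big)\varepsilon(f,g)\Big\}\le\frac1{t^2}+CN\exp(-cn/N).$$

*With $\delta_j=\eta w_j$, the error is therefore of order $\kappa\,\varepsilon(f,g)$ once $n$ is a large multiple of $N\log N$.*

*(b) For every $\epsilon>0$ there are functions $g_+$ and $g_-$ such that the model $f\equiv0$ satisfies $\varepsilon(f,g_\pm)\le\epsilon$, while*

$$\|g_+-g_-\|_R\ge2c\,\kappa\epsilon.$$

*Hence every method, even one that knows $P$ and $f$ completely, has error at least $c\kappa\epsilon$ with probability at least $1/2$ for one of $g_+$ and $g_-$.*

Part (b) holds for each individual $P$. In this family, then, knowing the distribution is worth only a constant factor more than knowing the $q$ numbers $w_j$. For a main effect $N$ is of order $\kappa$, so order $\kappa\log(2\kappa)$ observations suffice regardless of the number of predictors.

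We next drop additivity and take as our target the ALE function of $m$ itself. Suppose that $m$ has a bounded mixed derivative $m'$ in $x$. Precisely, $|m'|\le L$, and the mixed difference of $m(\cdot,z)$ over any box in $[0,1]^q$ is the integral of $m'(\cdot,z)$ over that box. For $q=1$, this says that $m$ is $L$-Lipschitz in $x$. Nothing is assumed about the dependence on $z$. The uncentered ALE function, in the integral form of Apley and Zhu (2016), is

$$A_m(x)=\int_{[0,x]}\mathbb E[m'(X,Z)\mid X=y]\,dy,\qquad [0,x]=\prod_j[0,x_j].$$

Use the random grid with a common width $\delta\le1$. For a cell $B$, let $\Delta_B$ denote the mixed difference over its corners, and let $\tau$ denote truncation to $[-2L\delta^q,2L\delta^q]$. Define

$$\tilde A(x)=\sum_{B\subset[0,x]}\tilde D_B,\qquad \tilde D_B=\operatorname{mean}\big\{\tau\big(\Delta_Bf(\cdot,Z^{(i)})\big):X^{(i)}\in B\big\}, \tag{6}$$

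with $\tilde D_B=0$ for empty cells. The design enters through

$$\Xi(\delta)=\sup_{|t|_\infty\le\delta}\iint|p(x+t\mid z)-p(x\mid z)|\,dx\,\nu(dz).$$

Translation is continuous in $L^1$, so dominated convergence gives $\Xi(\delta)\to0$ as $\delta\to0$ for every $P$.

**Theorem 3 (Recovery of the ALE function under arbitrary dependence).** *Suppose that $0<p_-\le p_J\le p_+<\infty$ on $[0,1]^q$, that $m$ is as above, and that $f$ satisfies (1).*

*(a) With $C$ depending only on $q$, $p_-$ and $p_+$,*

$$\sup_{x\in[0,1]^q}\mathbb E|\tilde A(x)-A_m(x)|\le C\Big[L\big\{\Xi(\delta)+\delta+n^{-1/2}+\exp(-np_-\delta^q)\big\}+\frac{\epsilon^2}{L\delta^{2q}}\Big].$$

*Thus $\tilde A$ is consistent if $\delta\to0$, $n\delta^q\to\infty$ and $\epsilon/\delta^q\to0$.*

*(b) Let $0<w\le1$ and $0<\epsilon\le Lw^q$, and suppose that $\Xi(u)\le3qu/w$ for all $u>0$. With $\delta=(w\epsilon^2/L^2)^{1/(2q+1)}$ and $n$ large, the bound in (a) is at most a constant times*

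$$L\Big(\frac{\epsilon}{Lw^q}\Big)^{2/(2q+1)}. \tag{7}$$

*Conversely, there is such a $P$, uniform on a convex body, for which every method has worst-case expected error at least half of (7), even if it knows $P$.*

## 4. Toy Examples Illustrating When Effect Plots Are Unreliable

In both examples, $X$ is uniform on $[0,1]$ and $Z=X+V$, where $V$ is independent of $X$ and uniform on $[-w,w]$. The support is a parallelogram.

**Example 1.** Let $b$ be any continuously differentiable curve, and let

$$f(x,z)=2w\,b'(x)\operatorname{sign}(x-z)\,\mathbb I(|x-z|>w).$$

This model vanishes on the support. Consider a bin $(a,a+\delta]$ with $\delta\le2w$. Given that $X$ lies in this bin, each of the points $(a+\delta,Z)$ and $(a,Z)$ falls outside the support with probability $\delta/(4w)$. The summand in (2) is therefore

$$\tfrac{\delta}{2}\{b'(a+\delta)+b'(a)\}.$$

As the grid is refined, the ALE curve converges to $b(x)-b(0)$. For $b(x)=x$ it has unit slope on every such grid, although $|f|\le2w$ everywhere. (The model jumps at the edge of the support, so the results of Apley and Zhu for differentiable models do not apply.) By contrast, $\varepsilon(f,0)=0$, so Theorem 2 shows that (5) is exactly flat on $R_\alpha$ with high probability.

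**Example 2.** One might try to avoid Example 1 by using derivatives in place of differences. Let $m(x,z)=x$ and

$$f(x,z)=z+\epsilon\lceil(x-z)/\epsilon\rceil.$$

Then $|f-m|\le\epsilon$ everywhere, but $\partial f/\partial x=0$ almost everywhere. A derivative-based plot is flat, however small $\epsilon$ is. Steps must therefore be long enough to see past the fitting error, as well as short enough to stay mostly on the data.

No linear scheme can meet both requirements in general. By a *method* we mean any rule, possibly randomized, that produces a curve from the sample and from unlimited access to $f$. It is *linear* if the curve is linear in $f$ when the sample and the randomization are held fixed. PD plots, ALE plots, and least squares functional ANOVA with weights estimated from the sample are all linear.

Let $q=1$ and $R=[1/4,3/4]$. Let $\mathcal D_\gamma$ be the set of distributions on $\mathbb R^2$ such that $X$ is uniform on $[0,1]$, $\Xi(u)\le4u$ for all $u>0$, and majority overlap holds on $R$ at width $1/8$ with parameters $\gamma$ and $\theta=1$.

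**Theorem 4 (Nonlinearity and a strict majority are both necessary).** *Let $n$ be arbitrary.*

*(a) For every linear method and every $\epsilon>0$, there are $P\in\mathcal D_{1/4}$, a model $f$ with values in $[0,1]$, and an effect $g(x)\equiv0$ or $g(x)=x$, such that $\varepsilon(f,g)\le\epsilon$ and the method's expected plot error is at least $1/20$.*

*(b) For every method, there are $P\in\mathcal D_0$, a model $f$ with values in $[0,1]$, and an effect $g$, such that $\varepsilon(f,g)=0$ and the method's expected plot error is at least $1/6$.*

Theorems 1 and 3 both apply to the instances in (a). Part (b) shows that the condition $\gamma>0$ in Theorem 1 cannot be relaxed.

## 5. Discussion

### 5.1 Computational Cost and the Choice of Bin Widths

Computing (5) at the grid points, or computing (6), takes $2^qn$ evaluations of $f$, as for an ALE plot. Evaluating (5) with $r$ subdivisions of each bin takes $(r+1)^qn$.

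Theorem 2 says that a bin should be a fixed fraction of $w_j$, the error with which $X_j$ can be predicted from the other predictors. Narrower bins are safe, at a proportional cost in the error bound and the sample size. This is all that must be known about $P$.

For interactions, Lemma A.1 shows that the values assigned to cells that miss $R$ change the plot on $R$ only by an element of $\mathcal L$. Apley and Zhu (2016, Theorem 5) sketch a proof of a statement of this kind for $q=2$.

### 5.2 Consequences for Functional ANOVA

Let $f=\sum_uf_u$ be any decomposition of $f$ into terms indexed by sets $u$ of predictors. Then $\varepsilon(f,f_J)\le\|\sum_{u\supsetneq J}f_u\|_{L^2(P)}$. Under Theorem 2, $\hat g$ therefore estimates the Stone–Hooker component $f_J$, modulo $\mathcal L$, to within order $\kappa$ times the size of the higher interactions that contain $J$.

Taking $f\equiv0$ in Theorem 2(a) gives $\hat g\equiv0$. Together with part (b), this yields the deterministic statement

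$$c\,\kappa\le\sup_g\frac{\|g\|_{R_\alpha}}{\varepsilon(0,g)}\le C\,\kappa$$

for every log-concave $P$, after adjusting the constants. So $\kappa$ is the condition number of the component. The general theory often assumes a density bounded away from zero on a rectangle (Stone, 1994; Ferrere et al., 2026), and no such assumption is made here.

### 5.3 Limitations

The constants in Theorem 2 are not optimized, and we have not compared the methods numerically. We give no data-driven choice of the bin widths, or of $L$ in Theorem 3. The guarantees require a sample that was not used to fit $f$. The designs in Theorem 4 are not log-concave. Example 1 shows that ALE plots fail for a log-concave design, but we have not excluded every linear method within that family.

## 6. Conclusions

An accurate model can be turned into an accurate effect plot, at the cost of an ALE plot and without a model of the predictor distribution. The local effects must be aggregated nonlinearly to achieve this. Medians recover additive components of every order, and for log-concave predictors they do so as well as if the distribution were known, up to a constant. Truncated means recover the ALE function of a general regression function, at a slower rate that cannot be improved.

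## Appendix A. Proof of Theorem 1

Probabilities are outer probabilities wherever measurability is not evident. The statement is invariant under rescaling the axes, so we take $\delta_j=1$.

Let $\Omega\supseteq R$ be the union of the cells that meet $R$. On each axis, take the sum of Lebesgue measure and counting measure on the grid, and let $\mu$ be the product of these $q$ measures. For $\xi$ with bounded support in $x_j$, let

$$I_j\xi(x)=\sum_{k\ge0}\xi(\pi_j^kx).$$

Then $\Delta_jI_j\xi=\xi$, and operators that act on different coordinates commute. Since $\hat g=I_1\cdots I_q\hat D$, we have $\Delta\hat g=\hat D$.

**Lemma A.1 (Accumulation on a convex region).** *For every function $\psi$ on $\mathbb R^q$ there is $u\in\mathcal L$ such that*

$$\int_\Omega(\psi-u)^2\,d\mu\le2^q\prod_j\ell_j^2\int_\Omega(\Delta\psi)^2\,d\mu.$$

*Proof.* Fix all coordinates except the $j$th. The corresponding row of cells is a convex cylinder, which meets $R$ in a convex set. Hence the section of $\Omega$ is either empty or an interval $(a,b]$ with grid endpoints and integer length $M\le\ell_j$.

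Let $\xi_0=\Delta\psi$ and $\xi_j=I_j(\mathbb I_\Omega\,\xi_{j-1})$. We construct functions $V_j$, with $V_j$ not depending on $x_j$, such that

$$\Delta_{j+1}\cdots\Delta_q(\psi-V_1-\cdots-V_j)=\xi_j\quad\text{on }\Omega. \tag{A.1}$$

This holds for $j=0$. Suppose it holds for $j-1$, and put $\varphi=\Delta_{j+1}\cdots\Delta_q(\psi-V_1-\cdots-V_{j-1})$. Then $\Delta_j\varphi=\xi_{j-1}$ on $\Omega$. Telescoping along a section $(a,b]$ gives $\varphi=v+\xi_j$ on $\Omega$, where $v$ is the value of $\varphi$ at $x_j=a$. Set $v=0$ on lines whose section is empty. Then $v$ does not depend on $x_j$ and has bounded support in the other coordinates. Taking $V_j=I_{j+1}\cdots I_qv$ proves (A.1) for $j$. For $j=q$, we obtain $\psi-u=\xi_q$ on $\Omega$, with $u=\sum_jV_j\in\mathcal L$.

On a section, $\xi_j(x)$ is a sum of at most $M$ terms. One is $\xi_{j-1}(x)$. The others are values of $\xi_{j-1}$ at distinct grid points of the section, and they occur only when $x_j>a+1$, which is a set of measure $2(M-1)$. By the Cauchy–Schwarz inequality, the integral of $\xi_j^2$ over the section is at most $M\{1+2(M-1)\}\le2\ell_j^2$ times that of $\xi_{j-1}^2$. Integrate over the other coordinates and iterate over $j$. ∎

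*Proof of Theorem 1.* Fix $h\in\mathcal H$, and let $\zeta=f-g-h$. Since $\Delta h=0$ identically, the function $\xi=\Delta(\hat g-g)$ satisfies

$$\xi(x)=\operatorname{median}\{\Delta\zeta(x,Z^{(i)}):X^{(i)}\in B\}$$

for $x$ in a nonempty cell $B$.

Condition on $U$. For a cell $B\subset\Omega$, let $G_B$ be the set given by Definition 2 for its closure, and let $n_B$ be the number of observations in $B$. Call an observation in $B$ *good* if $Z^{(i)}\in G_B$. Let $\mathcal G$ be the event that every cell in $\Omega$ is nonempty and has at least $(1+\gamma)n_B/2$ good observations.

Given $n_B$, Hoeffding's inequality bounds the probability that cell $B$ violates this by $\exp(-n_B\gamma^2/2)$. The bound also covers $n_B=0$. Since $n_B$ is binomial with success probability at least $p_0$, the expectation of this bound is at most

$$\exp\{-np_0(1-e^{-\gamma^2/2})\}\le\exp(-np_0\gamma^2/3).$$

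There are at most $1/p_0$ cells, so

$$\Pr(\mathcal G^c\mid U)\le p_0^{-1}\exp(-np_0\gamma^2/3). \tag{A.2}$$

For any $x\in B$, at least half of the observations in $B$ have $|\Delta\zeta(x,Z^{(i)})|\ge|\xi(x)|$. On $\mathcal G$, at least $\gamma n_B/2$ of these are good. Hence, on $\mathcal G$,

$$\xi(x)^2\le\frac{2^{q+1}}{\gamma n_B}\sum_{i:\,X^{(i)}\in B}\mathbb I(Z^{(i)}\in G_B)\sum_{T\subseteq J}\zeta(\pi_Tx,Z^{(i)})^2. \tag{A.3}$$

Let $r(y)=\int\zeta(y,z)^2p(y\mid z)\,\nu(dz)$, so that $\int r(y)\,dy=\|\zeta\|_{L^2(P)}^2$. For $y$ in the closure of $B$, (3) gives

$$\mathbb E\big[\mathbb I(Z\in G_B)\,\zeta(y,Z)^2\mid X\in B\big]=\int_{G_B}\zeta(y,z)^2\,\frac{P(X\in B\mid Z=z)}{P(X\in B)}\,\nu(dz)\le\frac{r(y)}{\theta p_0}.$$

Each point $\pi_Tx$ lies in that closure. Combining this bound with (A.3) and Lemma A.1 gives

$$\mathbb E\big[\|\hat g-g\|_R^2\,\mathbb I_{\mathcal G}\mid U\big]\le\frac{2^{2q+1}}{\gamma\theta\lambda}\prod_j\ell_j^2\sum_{T\subseteq J}\int r(\pi_Tx)\,\mu(dx). \tag{A.4}$$

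For $j\in T$, the map $\pi_j$ sends the $j$th factor of $\mu$ to twice the counting measure on the grid. Averaged over $U_j$, counting measure on the grid becomes Lebesgue measure. So each of the $2^q$ integrals in (A.4) has mean $2^q\|\zeta\|_{L^2(P)}^2$, and the right side has mean $K^2\|\zeta\|_{L^2(P)}^2$.

Apply Markov's inequality given $U$, add (A.2), and average over $U$. This proves the theorem with $\|\zeta\|_{L^2(P)}$ in place of $\varepsilon(f,g)$. Finally, choose a sequence of $h$ along which $\|\zeta\|_{L^2(P)}$ decreases to $\varepsilon(f,g)$. ∎

## Appendix B. Proof of Theorem 2

In this appendix, $c$ and $C$ are positive constants that depend only on $q$ and $\alpha$. We use the following published facts.

- Integrating some variables out of a log-concave function leaves a log-concave function (Prékopa, 1973).
- A log-concave density on $\mathbb R^q$ with mean zero and identity covariance is bounded by a constant depending on $q$. Its one-dimensional marginals are bounded by 1, and every half-space containing the origin has probability at least $1/e$ (Lovász and Vempala, 2007, Section 5).
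- A real log-concave variable $W$ satisfies $\mathbb E|W|^k\le C_k(\mathbb EW^2)^{k/2}$ for $k\geq 2$ (same source).
- A positive semidefinite matrix $H$ has permanent $\operatorname{per}H\ge\prod_jH_{jj}$ (Marcus, 1963).

Let $p(x,z)$ be a version of the joint density that is log-concave everywhere, and translate so that $\mathbb EX=0$. Write

$$|x|_\Sigma=|\Sigma^{-1/2}x|,\qquad E_r=\{x:|x|_\Sigma\le r\},\qquad \rho=(\det\Sigma)^{-1/2}.$$

The $j$th coordinate vector satisfies $|\mathbf e_j|_\Sigma=1/s_j$.

**Lemma B.1 (The plotting region).** *We have $E_{1/10}\subset R_\alpha\subset E_{1/\sqrt\alpha}$, and $p_J\le C\rho$ everywhere. On $R_\alpha+E_{\alpha/4}$ we have $p_J\ge c\rho$, and $\log p_J$ is $C$-Lipschitz for $|\cdot|_\Sigma$.*

*Proof.* By affine invariance, take $\Sigma=I$. A half-space that meets $E_{1/10}$ has probability at least $1/e-1/10>1/4$, which gives the first inclusion. Chebyshev's inequality gives the second. The bound on the marginals also gives $R_\alpha+E_{\alpha/2}\subset R_{\alpha/2}$.

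Let $x\in R_{\alpha/2}$. The convex set $\{p_J>p_J(x)\}$ does not contain $x$, so some closed half-space containing $x$ has interior disjoint from it. For every $r$, it follows that

$$\alpha/2\le p_J(x)\operatorname{vol}(E_r)+q/r^2.$$

Taking $r^2=4q/\alpha$ gives $p_J(x)\ge c$. Thus the concave function $\log p_J$ is bounded above and below on $R_\alpha+E_{\alpha/2}$, and it is therefore Lipschitz on $R_\alpha+E_{\alpha/4}$. ∎

**Lemma B.2 (Overlap with a translate).** *Let $\omega_j(t)=\iint\min\{p(x,z),p(x+t\mathbf e_j,z)\}\,dx\,dz$. Then*

$$\omega_j(w_j/4)\ge\tfrac12,\qquad \omega_j(t)\le4^{-t/(4w_j)}\quad\text{for }t\ge4w_j.$$

*Proof.* By Prékopa's theorem $\omega_j$ is log-concave, and $\omega_j(0)=1$. Hence $\omega_j(t)\le\omega_j(t_0)^{t/t_0}$ for $t\ge t_0>0$.

Let $\varphi$ be the conditional density of $X_j$ given all the other predictors, and let $\sigma$ be its standard deviation, so that $\mathbb E\sigma^2=w_j^2$. Then

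$$(1-t/\sigma)_+\le\int\min\{\varphi(y),\varphi(y+t)\}\,dy\le4\sigma^2/t^2.$$

The lower bound holds because $\varphi$ is unimodal and at most $1/\sigma$, so that its total variation is at most $2/\sigma$. For the upper bound, split the integral at the mean minus $t/2$ and apply Chebyshev's inequality.

Taking expectations gives $\omega_j(4w_j)\le1/4$, which implies the second claim. It also gives $\int_0^\infty t\,\omega_j(t)\,dt\ge w_j^2/6$. If $\omega_j(t_0)<1/2$ at $t_0=w_j/4$, this integral would be at most

$$t_0^2\Big(\tfrac12+\int_1^\infty s\,2^{-s}\,ds\Big)<2.3\,t_0^2<w_j^2/6,$$

which is a contradiction. ∎

The next lemma turns this average statement into one about every bin.

**Lemma B.3 (Overlap in every bin).** *If $\Lambda=\sum_j\delta_j/w_j$ is smaller than a constant depending on $q$ and $\alpha$, then every $\delta$-box $B$ that meets $R_\alpha$ lies in $R_\alpha+E_{\alpha/8}$ and satisfies*

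$$\int\min_{x\in B}p(x,z)\,dz\ge\tfrac78\max_Bp_J.$$

*Proof.* The $|\cdot|_\Sigma$-diameter of $B$ is at most $\sum_j\delta_j/s_j\le\Lambda$, which gives the inclusion. For $a,b\in\mathbb R^q$, define

$$\Phi(a,b)=\int\min_{T\subseteq J}\,p\Big(a+\sum_{j\in T}b_j\mathbf e_j,\ z\Big)\,dz.$$

The integrand is jointly log-concave in $(a,b,z)$, so $\Phi$ is jointly log-concave. Also $\Phi(a,b)\le\Phi(a,0)=p_J(a)$. A log-concave function attains its minimum over a box at a corner. So if $a$ is the lower corner of $B$, the integral to be bounded is $\Phi(a,\delta)$.

By Lemma B.2, $\int\Phi(y,w_j\mathbf e_j/4)\,dy\ge1/2$. The complement of $E_{2\sqrt q}$ contributes at most $1/4$, by Markov's inequality. Hence there is a point $a^j\in E_{2\sqrt q}$ with

$$\Phi(a^j,w_j\mathbf e_j/4)\ge c\rho.$$

Put $\beta_j=4\delta_j/w_j$, so that $\sum_j\beta_j=4\Lambda$, and let $a'=(a-\sum_j\beta_ja^j)/(1-4\Lambda)$. Then

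$$(a,\delta)=\sum_j\beta_j\,(a^j,w_j\mathbf e_j/4)+(1-4\Lambda)\,(a',0).$$

For small $\Lambda$ this is a convex combination, and $|a'-a|_\Sigma\le C\Lambda$, so that $a'\in R_\alpha+E_{\alpha/4}$. Log-concavity and Lemma B.1 give

$$\log\Phi(a,\delta)\ge4\Lambda\log(c\rho)+(1-4\Lambda)\log p_J(a')\ge\log p_J(a')-C\Lambda\ge\log\max_Bp_J-C\Lambda.$$

Now take $\Lambda$ small enough that $e^{-C\Lambda}\ge7/8$. ∎

*Proof of Theorem 2(a).* Choose $\eta$ so that Lemma B.3 applies when $\Lambda\le q\eta$. For a $\delta$-box $B$ that meets $R_\alpha$, let

$$\underline p(z)=\min_{x\in B}p(x,z),\qquad \bar p(z)=\frac1{|B|}\int_Bp(x,z)\,dx.$$

Given $X\in B$, the density of $Z$ is proportional to $\bar p$. Lemma B.3 therefore gives

$$\mathbb E\big[1-\underline p(Z)/\bar p(Z)\mid X\in B\big]=1-\frac{\int\underline p}{\int\bar p}\le\frac18.$$

By Markov's inequality, $G_B=\{\underline p\ge\bar p/2\}$ has conditional probability at least $3/4$. So majority overlap holds with $\gamma=1/4$ and $\theta=1/2$. Lemma B.1 gives $\lambda\ge c$, $p_0\ge c/N$ and $\ell_j\le Cs_j$. The result now follows from Theorem 1. ∎

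*Proof of Theorem 2(b).* Let $\phi(x)=x_1\cdots x_q$. We show that

$$\|\phi\|_R\ge c\prod_js_j,\qquad \varepsilon(0,\phi)\le C\prod_jw_j. \tag{B.1}$$

The functions $g_\pm=\pm\epsilon\phi/(C\prod_jw_j)$ then have the required properties. The statement about methods follows from the triangle inequality, because a method receives the same input in the two cases.

For the first inequality, let $b_j=s_j/(20q)$ and $u\in\mathcal L$. The mixed difference of $\phi-u$ over any box with sides $b_j$ equals $\prod_jb_j$. If the lower corner of the box lies in $E_{1/20}$, then all its corners lie in $E_{1/10}\subset R$. Squaring, applying the Cauchy–Schwarz inequality, and integrating over the lower corner gives

$$\operatorname{vol}(E_{1/20})\prod_jb_j^2\le4^q\int_R(\phi-u)^2\,dx\le\frac C\rho\int_R(\phi-u)^2p_J\,dx.$$

Since $\rho\operatorname{vol}(E_{1/20})$ depends only on $q$, the first inequality follows.

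For the second, note that given $Z=z$, the vector $X$ has a log-concave density for almost every $z$. Let $\bar x(z)$ be its mean and $H(z)$ its inverse covariance matrix, and put

$$y_j=\frac{\{H(x-\bar x)\}_j}{H_{jj}},\qquad v_j^2=\mathbb E[y_j^2\mid Z]=\frac1{H_{jj}}.$$

The product $\prod_jy_j$ is a polynomial of degree $q$ in $x$, with coefficients that depend on $z$. Its coefficient of $x_1\cdots x_q$ is $\varpi=\operatorname{per}H/\prod_jH_{jj}$, and $\varpi\ge1$ by Marcus's inequality. Every other monomial of degree at most $q$ omits some $x_j$. Therefore $\phi-\varpi^{-1}\prod_jy_j\in\mathcal H$. By Hölder's inequality and the comparison of moments, applied conditionally on $Z$,

$$\varepsilon(0,\phi)^2\le\mathbb E\prod_jy_j^2\le\prod_j\big(\mathbb E\,y_j^{2q}\big)^{1/q}\le C\prod_j\big(\mathbb E\,v_j^{2q}\big)^{1/q}. \tag{B.2}$$

It remains to bound the moments of $v_j$. Apply Lemma B.1, with $\alpha=1/4$, to the conditional density of $X$ given $Z=z$. That density is at least $c(\det H)^{1/2}$ within distance $1/10$ of $\bar x$ in the norm defined by $H$. In this norm, $\mathbf e_j$ has length $1/v_j$. If $t\le v_j/20$, the minimum of the density and its translate by $t\mathbf e_j$ is therefore at least $c(\det H)^{1/2}$ within distance $1/20$ of $\bar x$. This minimum has integral at least $c$.

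Averaging over $Z$ and using Lemma B.2, we obtain

$$c\,P(v_j\ge20t)\le\omega_j(t)\le4^{-t/(4w_j)}\qquad\text{for }t\ge4w_j.$$

Hence $\mathbb E\,v_j^{2q}\le Cw_j^{2q}$. With (B.2), this proves the second inequality in (B.1). ∎

## Appendix C. Proof of Theorem 3

*Proof of (a).* Fix $x$. Sums over $B$ run over the cells contained in $[0,x]$, and sums over $y$ run over their corners. These cells cover $[0,x]$ except for a volume of at most $2q\delta$, which contributes at most $2qL\delta$ to $A_m(x)$.

Let $\zeta=f-m$, and let $\nu_y(dz)=p(y\mid z)\,\nu(dz)/p_J(y)$ be the distribution of $Z$ given $X=y$. Write $\|\cdot\|$ for the total variation norm of a signed measure. For a cell $B$ with lower corner $a_B$, let $\mu_B$ be the measure whose $\nu$-density is the minimum of the densities of $\nu_y$ over the corners $y$ of $B$. Put

$$\eta_B=\sum_{y\text{ corner of }B}\|\nu_y-\nu_{a_B}\|+\delta^{-q}\int_B\|\nu_y-\nu_{a_B}\|\,dy,\qquad r(y)=\int\zeta(y,z)^2\,\nu_y(dz).$$

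The quantity $1-\|\mu_B\|=\|\nu_{a_B}-\mu_B\|$ is at most the first term of $\eta_B$. Thus

$$1-\|\mu_B\|\le\eta_B,\qquad \int_B\|\nu_y-\mu_B\|\,dy\le\delta^q\eta_B. \tag{C.1}$$

On the unit cube, $\|\nu_y-\nu_{y'}\|\le(2/p_-)\int|p(y\mid z)-p(y'\mid z)|\,\nu(dz)$. Averaging a sum over grid points with respect to $U$ gives $\delta^{-q}$ times an integral. Therefore

$$\mathbb E\sum_B\eta_B\le C\,\Xi(\delta)\,\delta^{-q},\qquad \mathbb E\sum_yr(y)\le C\epsilon^2\delta^{-q}. \tag{C.2}$$

*Step 1: sampling error.* Let $d_B=\mathbb E[\tau(\Delta_Bf(\cdot,Z))\mid X\in B]$, with the grid held fixed. Given the grid and the cell of each observation, the $\tilde D_B$ are independent. For a cell with $n_B\ge1$ observations, $\tilde D_B$ has mean $d_B$ and variance at most $4L^2\delta^{2q}/n_B$.

There are at most $\delta^{-q}$ cells. For each of them, $\mathbb E[\mathbb I(n_B\ge1)/n_B]\le2/(np_-\delta^q)$ and $\Pr(n_B=0)\le\exp(-np_-\delta^q)$. Hence

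$$\mathbb E\Big|\sum_B(\tilde D_B-d_B)\Big|\le CL\{n^{-1/2}+\exp(-np_-\delta^q)\}.$$

*Step 2: a single cell.* The distribution of $Z$ given $X\in B$ is a mixture of the $\nu_y$, with mixing density at most $(p_+/p_-)\delta^{-q}$. By (C.1),

$$\Big|d_B-\int\tau(\Delta_Bf)\,d\mu_B\Big|\le CL\delta^q\eta_B.$$

Since $|\Delta_Bm|\le L\delta^q$, we have

$$|\tau(\Delta_Bf)-\Delta_Bf|\le(|\Delta_B\zeta|-L\delta^q)_+\le\frac{(\Delta_B\zeta)^2}{4L\delta^q}.$$

Since $\mu_B\le\nu_y$ at each corner $y$, we also have $\int(\Delta_B\zeta)^2\,d\mu_B\le2^q\sum_{y\text{ corner of }B}r(y)$. Finally, (C.1) gives

$$\Big|\int\Delta_Bm\,d\mu_B-\int_B\mathbb E[m'(X,Z)\mid X=y]\,dy\Big|\le L\delta^q\eta_B.$$

Summing these bounds over $B$ and using (C.2) gives

$$\mathbb E\Big|\sum_Bd_B-A_m(x)-\sum_B\int\Delta_B\zeta\,d\mu_B\Big|\le C\Big\{L\,\Xi(\delta)+L\delta+\frac{\epsilon^2}{L\delta^{2q}}\Big\}.$$

*Step 3: summation by parts.* Write $\Delta_B\zeta=\Delta_{F^+}\zeta-\Delta_{F^-}\zeta$. Here $F^\pm$ are the two faces of $B$ perpendicular to the first axis, and $\Delta_F$ is the mixed difference over the corners of $F$. (For $q=1$, it is evaluation at a point.)

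A face $F$ shared by two cells $B$ and $B'$ contributes $\pm\int\Delta_F\zeta\,d(\mu_B-\mu_{B'})$ to $\sum_B\int\Delta_B\zeta\,d\mu_B$. At each corner $y$ of $F$, both measures are dominated by $\nu_y$. So $|\mu_B-\mu_{B'}|\le\nu_y$, and $\|\mu_B-\mu_{B'}\|\le\eta_B+\eta_{B'}$ by (C.1). By the Cauchy–Schwarz inequality, the contribution of $F$ has absolute value at most

$$\sum_{y\text{ corner of }F}\{r(y)(\eta_B+\eta_{B'})\}^{1/2}.$$

There are at most $2\delta^{1-q}$ unshared faces, and each contributes at most $\sum_{y\text{ corner of }F}r(y)^{1/2}$. Each corner belongs to a bounded number of faces. Applying the Cauchy–Schwarz inequality to the sum and to the expectation, and then (C.2), we obtain

$$\mathbb E\Big|\sum_B\int\Delta_B\zeta\,d\mu_B\Big|\le C\Big(\mathbb E\sum_yr(y)\Big)^{1/2}\Big(\mathbb E\sum_B\eta_B+\delta^{1-q}\Big)^{1/2}\le C\epsilon\,\delta^{-q}\{\Xi(\delta)+\delta\}^{1/2}.$$

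The last expression is at most $C[L\{\Xi(\delta)+\delta\}+\epsilon^2/(L\delta^{2q})]$. Adding the three steps proves (a). ∎

*Proof of (b).* For the stated $\delta$ we have $\delta\le w$, and both $L\delta/w$ and $\epsilon^2/(L\delta^{2q})$ equal (7). This gives the upper bound.

For the lower bound, let $X$ be uniform on $[0,1]^q$ and let $Z=\sum_jX_j+V$, with $V$ independent and uniform on $[-w,w]$. Then $P$ is uniform on a convex body, and $\Xi(u)\le2qu+qu/w\le3qu/w$. With the same $\delta$, let

$$m_\pm(x,z)=\pm\frac L{q!}\Big(\sum_jx_j-z-w+\delta\Big)_+^q.$$

The mixed derivatives are $\pm L\,\mathbb I(\sum_jx_j-z>w-\delta)$, and

$$\|m_\pm\|_{L^2(P)}^2\le L^2\delta^{2q+1}/w=\epsilon^2.$$

So $f\equiv0$ satisfies (1) for both functions. However, $A_{m_\pm}(1,\ldots,1)=\pm L\delta/(2w)$. Any method therefore has expected error at least $L\delta/(2w)$ at this point for one of them. ∎

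## Appendix D. Proof of Theorem 4

Take an even integer $M\ge100n^2$, and in part (a) take also $M\ge1/\epsilon$. For cut points $S\in(0,1]^M$ and bits $\sigma\in\{0,1\}^M$, define $P_{S,\sigma}$ as follows. Let $X$ be uniform on $[0,1]$, let $I$ be independent and uniform on $\{1,\ldots,M\}$, and set

$$Z=2I+\big\{\big(\mathbb I(X>S_I)+\sigma_I\big)\bmod2\big\}.$$

Write $i(z)=\lfloor z/2\rfloor$ if $z\in\{2,\ldots,2M+1\}$, and $i(z)=1$ for all other real $z$.

Given $Z$, the predictor $X$ is uniform on one of the two sides of $S_I$. The joint density of $(X,Z)$ equals $1/M$ on each of at most $2M$ intervals, so $\Xi(u)\le4u$. Any interval $B$ of length $1/8$ that meets $R$ lies in $[1/8,7/8]$. For such an interval, the set $G_B=\{z:S_{i(z)}\notin B\}$ satisfies the second condition in (3) with $\theta=1$. Its conditional probability is the fraction of cut points outside $B$.

Now let $\sigma$ be uniformly random. With probability at least $0.99$, the $n$ sampled indices $I$ are distinct. On this event, the last binary digits of the $Z^{(i)}$ are independent fair bits, independent of the indices and of the $X^{(i)}$. The conditional distribution $P^*$ of the sample therefore does not depend on $S$. For every $S$ and every nonnegative function $\Psi$ of the sample and the method's randomization,

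$$2^{-M}\sum_\sigma\mathbb E_{S,\sigma}\Psi\ge0.99\,\mathbb E^*\Psi. \tag{D.1}$$

Write $T(f)$ for the curve that the method produces from the model $f$.

*Proof of (a).* Let $S$ range over the $M$ cyclic shifts of $(1/M,2/M,\ldots,1)$. An interval of length $1/8$ contains at most $M/8+1\le M/4$ cut points, so $P_{S,\sigma}\in\mathcal D_{1/4}$.

Let $f_S(x,z)=\mathbb I(x>S_{i(z)})$. Under $P_{S,\sigma}$, this is almost surely a function of $Z$ alone, so $\varepsilon(f_S,0)=0$. The average $\bar f=M^{-1}\sum_Sf_S$ depends only on $x$ and is within $1/M$ of $g_1(x)=x$ on $[0,1]$. So $\varepsilon(\bar f,g_1)\le\epsilon$ under every $P_{S,\sigma}$.

By linearity, $T(\bar f)=M^{-1}\sum_ST(f_S)$. For every sample, the triangle inequality then gives

$$\frac1M\sum_S\|T(f_S)\|_R+\|T(\bar f)-g_1\|_R\ge\|g_1\|_R=96^{-1/2}.$$

Take expectations under $P^*$ and apply (D.1). The average risk over the instances $(P_{S,\sigma},f_S,0)$ and the average risk over the instances $(P_{S,\sigma},\bar f,g_1)$ sum to at least $0.99/\sqrt{96}>1/10$. Some instance therefore has risk at least $1/20$. ∎

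*Proof of (b).* Let $g_1(x)=\mathbb I(x>1/2)$ and $f(x,z)=g_1(x)\,\mathbb I(i(z)\le M/2)$. Let $S^0_i=1/2$ for $i\le M/2$, and $S^0_i=1$ otherwise. Let $S^1_i=1/2$ for $i>M/2$, and $S^1_i=1$ otherwise. In both cases, at least half of the cut points lie outside every relevant $B$, so the distributions belong to $\mathcal D_0$.

Under $P_{S^0,\sigma}$, the model $f$ is almost surely a function of $Z$, so $\varepsilon(f,0)=0$. Under $P_{S^1,\sigma}$, the same is true of $f-g_1$, so $\varepsilon(f,g_1)=0$. For every sample,

$$\|T(f)\|_R+\|T(f)-g_1\|_R\ge\|g_1\|_R=8^{-1/2}.$$

By (D.1), the two average risks sum to at least $0.99/\sqrt8>1/3$. Some instance therefore has risk at least $1/6$. ∎
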